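\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[The boundary of a Sobolev $(p,q)$-extension domain]{A short proof that the boundary of a Sobolev $(p,q)$-extension domain has volume zero when $p<q^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koskela and Mishra proved that a bounded Sobolev $(p,q)$-extension domain with $1\le q<p<q^*$ has a boundary of volume zero. We deduce this from the Sobolev--Poincar\'e inequality by an argument that works at a single scale and uses neither set functions nor iteration.
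\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain that admits a bounded extension operator from $W^{1,p}(\Omega)$ to $W^{1,q}(\R^n)$, where $1\le q\le p<\infty$. For $q=p$, Haj{\l}asz, Koskela and Tuominen \cite{HKT} proved the measure density condition
\begin{equation}\label{density}
|B(x,r)\cap\Omega|\ge\delta r^n,\qquad x\in\partial\Omega,\quad 0<r\le1,
\end{equation}
and the Lebesgue density theorem then gives $|\partial\Omega|=0$. For $q<p$, the outward cusps of Maz'ya and Poborchi \cite{MP} violate \eqref{density}. Koskela, Ukhlov and Zhu \cite{KUZ} showed that one still has $|\partial\Omega|=0$ if $q>n-1$ or $n=2$. They also showed that, for each $1\le q<n-1$, the boundary can have positive volume when $p$ is large.

Write $q^*=nq/(n-q)$ if $q<n$, and $q^*=\infty$ otherwise. The purpose of this note is to give a short proof of the following theorem of Koskela and Mishra \cite[Theorem 1.1]{KM}.

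\begin{theorem}\label{main}
Suppose that $1\le q<p<q^*$. Then every bounded $(W^{1,p},W^{1,q})$-extension domain $\Omega\subset\R^n$ satisfies $|\partial\Omega|=0$.
\end{theorem}

As in \cite{KM}, the value $q=1$ is allowed, and the operator may be nonlinear and nonlocal.

The proof in \cite{KM} plays two estimates against each other. One iteration bounds $|B(x,r)\cap\Omega|$ from below by a power of $r$. A second iteration shows that this volume decays faster than any power at almost every density point of $\partial\Omega$. The latter rests on a quasiadditive set function attached to the extension problem and on a differentiation theorem for such functions. Alvarado and Mishra \cite{AM} have recently carried this scheme over to Haj{\l}asz--Sobolev spaces on doubling metric measure spaces, and they recover Theorem \ref{main} for $q>1$.

Our proof uses neither of the two estimates, and it needs no set function, no differentiation or density theorem, and no iteration. It runs as follows. In each small ball centered on $\partial\Omega$ we find a cone-shaped function, all of whose extensions have energy at least a negative power of the volume that $\Omega$ occupies in the ball. The mean value theorem selects the radius of the cone. We then pack $\partial\Omega$ with disjoint balls of one radius $r$, add up the cones, and apply the extension operator once. The outcome is
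\[
|\partial\Omega|\le C\,\bigl|\{y\in\Omega:\dist(y,\partial\Omega)<r\}\bigr|^{\theta}
\]
for some $\theta>0$, and the right-hand side tends to zero with $r$.

Several ingredients come from earlier work. Adding normalized functions with disjoint supports is the idea behind the additivity properties of Ukhlov's set function \cite{U,KUZ}. The Sobolev--Poincar\'e inequality is used to bound the energy of an extension from below in \cite[Lemma 3.2]{KM}. Testing a Sobolev inequality on cones in order to estimate volumes is a method of Carron \cite{C} and Akutagawa \cite{A}, usually combined with an iteration. Our substitute for that iteration, Lemma \ref{cone}, is a variant of the classical differential inequality for integrals of truncations; see \cite[Chapter 2, Lemma 5.1]{LU}. Our contribution is the packing at a single scale, together with the placement of the cone in Lemma \ref{energy}, which removes the need to compare volumes of concentric balls and annuli.

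\section{Preliminaries}

Throughout, $n\ge2$, balls are open, a domain is a nonempty connected open set, and $|A|$ is the Lebesgue measure of $A$. The norm of $W^{1,p}(\Omega)$ is given by
\[
\|u\|_{W^{1,p}(\Omega)}^p=\int_\Omega\bigl(|u|^p+|\nabla u|^p\bigr)\,dy.
\]
We say that $u\in W^{1,p}(\Omega)$ is \emph{supported in} a ball $B$ if $u$ and $\nabla u$ vanish almost everywhere on $\Omega\setminus B$.

\begin{definition}\label{ext}
We call a domain $\Omega\subset\R^n$ a \emph{$(W^{1,p},W^{1,q})$-extension domain} if there is a constant $K$ such that each $u\in W^{1,p}(\Omega)$ is the restriction to $\Omega$ of some $Eu\in W^{1,q}(\R^n)$ with
\[
\|Eu\|_{W^{1,q}(\R^n)}\le K\|u\|_{W^{1,p}(\Omega)}.
\]
\end{definition}

From now on $1\le q<p<q^*$. We fix a finite exponent $s$ with $p<s\le q^*$ and set
\[
a=\frac1p-\frac1s>0,\qquad b=\frac1q-\frac1s>0.
\]
The letters $c$ and $C$ will denote positive constants that depend only on $n,p,q,s$ and may change from line to line.

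\medskip
\noindent\textbf{Sobolev--Poincar\'e inequality.} If $B\subset\R^n$ is a ball of radius $r$ and $v\in W^{1,q}(B)$ has mean value $v_B$, then
\begin{equation}\label{SP}
\|v-v_B\|_{L^s(B)}\le Cr^{1-nb}\|\nabla v\|_{L^q(B)}.
\end{equation}
For $q<n$ and $s=q^*$, see \cite[Section 4.5.2]{EG}. In the other cases, choose $1\le q_0<n$ with $q_0\le q$ and $s\le q_0^*$, take the inequality for the pair $(q_0,q_0^*)$, and apply H\"older's inequality on both sides.

\section{Auxiliary Lemmas}

In this section $\Omega\subset\R^n$ is an arbitrary domain. No extension property is assumed.

\begin{lemma}\label{cone}
Let $x\in\overline\Omega$ and $0<\rho\le1$. There is $u\in W^{1,p}(\Omega)$, supported in $B(x,\rho)$, such that
\[
\|u\|_{W^{1,p}(\Omega)}^p\le2\qquad\text{and}\qquad
\|u\|_{L^s(\Omega)}\ge c\rho\,|B(x,\rho)\cap\Omega|^{-a}.
\]
\end{lemma}

\begin{proof}
For $t\ge0$, let $m(t)=|B(x,t)\cap\Omega|$ and $w_t(y)=\max\{t-|y-x|,0\}$. By Fubini's theorem,
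\[
F(t):=\int_\Omega w_t\,dy=\int_0^t m(\tau)\,d\tau.
\]
The function $m$ is continuous, nondecreasing, and positive for $t>0$. Hence $F'=m$ and $0<F(t)\le t\,m(t)$ for $t>0$.

Put $\gamma=a/(1+a)$. The mean value theorem, applied to $F^\gamma$ on $[0,\rho]$, gives $t\in(0,\rho)$ with
\[
F(\rho)^\gamma=\gamma\rho\,m(t)\,F(t)^{-1/(1+a)}.
\]
We raise this to the power $1+a$ and use $F(\rho)\le\rho\,m(\rho)$ to get
\begin{equation}\label{mvt}
\frac{F(t)}{m(t)^{1+a}}=\frac{(\gamma\rho)^{1+a}}{F(\rho)^a}\ge\gamma^{1+a}\rho\,m(\rho)^{-a}.
\end{equation}
Let $u=m(t)^{-1/p}w_t$ on $\Omega$. Both $w_t$ and $|\nabla w_t|$ are at most $1$ and vanish almost everywhere outside $B(x,t)$, so $\|u\|_{W^{1,p}(\Omega)}^p\le2$. By H\"older's inequality on $B(x,t)\cap\Omega$,
\[
\|u\|_{L^s(\Omega)}\ge m(t)^{\frac1s-1}\int_\Omega u\,dy=\frac{F(t)}{m(t)^{1+a}},
\]
and \eqref{mvt} finishes the proof.
\end{proof}

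To pass from the size of $u$ to the energy of its extensions, we need $u$ to vanish on a large enough part of $\Omega$ nearby. We arrange this by taking two adjacent balls and placing the cone in the one that contains less of $\Omega$.

\begin{lemma}\label{energy}
Let $B=B(x,r)$, where $x\in\partial\Omega$ and $0<r<\min\{1,\frac12\diam\Omega\}$. There is $u\in W^{1,p}(\Omega)$, supported in $B$, such that $\|u\|_{W^{1,p}(\Omega)}^p\le2$ and
\[
\|\nabla v\|_{L^q(B)}\ge c\,r^{nb}\,|B\cap\Omega|^{-a}
\]
for every $v\in W^{1,q}(B)$ that agrees with $u$ almost everywhere on $B\cap\Omega$.
\end{lemma}

\begin{proof}
The connected set $\Omega$ contains points arbitrarily close to $x$ as well as points outside $B$. It therefore contains a point $z$ with $|z-x|=2r/3$. The balls $B(x,r/3)$ and $B(z,r/3)$ are disjoint and lie in $B$. Denote their intersections with $\Omega$ by $A$ and $A'$, in such an order that $|A|\le|A'|$. Let $u$ be the function from Lemma \ref{cone} for the ball that corresponds to $A$. Then
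\begin{equation}\label{lower}
\|u\|_{L^s(A)}\ge cr|A|^{-a}\ge cr|B\cap\Omega|^{-a}.
\end{equation}
On the other hand, $v=u$ almost everywhere on $A$ and $v=0$ almost everywhere on $A'$. By $|A|\le|A'|$ and \eqref{SP},
\begin{align*}
\|u\|_{L^s(A)}&\le\|v-v_B\|_{L^s(A)}+|v_B|\,|A'|^{1/s}\\
&=\|v-v_B\|_{L^s(A)}+\|v-v_B\|_{L^s(A')}
\le Cr^{1-nb}\|\nabla v\|_{L^q(B)}.
\end{align*}
Together with \eqref{lower}, this gives the claim.
\end{proof}

\section{Proof of the main theorem}

Let $\Omega$ be as in Theorem \ref{main} and $K$ as in Definition \ref{ext}. Fix $0<r<\min\{1,\frac12\diam\Omega\}$ and write
\[
\Omega_r=\{y\in\Omega:\dist(y,\partial\Omega)<r\}.
\]
Take a maximal family $B_1,\dots,B_N$ of pairwise disjoint balls of radius $r$ with centers on $\partial\Omega$. It is finite and nonempty because $\Omega$ is a bounded domain. By maximality, the concentric balls of radius $2r$ cover $\partial\Omega$. Hence, with $m_i=|B_i\cap\Omega|>0$, we have
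\begin{equation}\label{packing}
|\partial\Omega|\le CNr^n\qquad\text{and}\qquad\sum_{i=1}^N m_i\le|\Omega_r|.
\end{equation}

Let $u_i$ be the function from Lemma \ref{energy} for $B_i$, and set $u=u_1+\dots+u_N$. Since the balls are disjoint, $\|u\|_{W^{1,p}(\Omega)}^p\le2N$, and $Eu=u_i$ almost everywhere on $B_i\cap\Omega$. Thus Lemma \ref{energy} applies to $v=Eu$ in each $B_i$, and
\begin{align*}
K(2N)^{1/p}&\ge\Bigl(\sum_{i=1}^N\|\nabla Eu\|_{L^q(B_i)}^q\Bigr)^{1/q}
\ge c\,r^{nb}\Bigl(\sum_{i=1}^N m_i^{-aq}\Bigr)^{1/q}\\
&\ge c\,r^{nb}N^{1/q}\Bigl(\frac{|\Omega_r|}{N}\Bigr)^{-a}.
\end{align*}
The last step uses \eqref{packing} and the fact that $t\mapsto t^{-aq}$ is convex and decreasing. Since $\frac1q+a-\frac1p=b$, we have proved that
\begin{equation}\label{key}
(Nr^n)^b\le CK|\Omega_r|^a.
\end{equation}
By \eqref{packing}, it follows that $|\partial\Omega|^b\le CK|\Omega_r|^a$. The sets $\Omega_r$ have finite measure and, as $r\to0$, they decrease to $\Omega\cap\partial\Omega=\emptyset$. Therefore $|\Omega_r|\to0$, and $|\partial\Omega|=0$. \qed

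\begin{remark}
The derivation of \eqref{key} used neither the maximality of the family nor the strictness of the inequality $q<p$. For a single ball it gives
\[
|B(x,r)\cap\Omega|\ge cK^{-1/a}\,r^{nb/a}
\]
whenever $x\in\partial\Omega$ and $0<r<\min\{1,\frac12\diam\Omega\}$. If $q<n$ and $s=q^*$, the exponent $nb/a$ equals $(1/p-1/q^*)^{-1}$, as in the lower bound of \cite[Lemma 3.1]{KM}. If $q=p$, it equals $n$, and we recover \eqref{density} for bounded domains.
\end{remark}

\end{document}
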